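# Exact Convolution for Image Processing by Coupled Oscillator Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coupled oscillator arrays with Frequency Shift Keying (FSK) are known to approximate convolutions. We prove that the same dynamics computes them exactly when the second harmonic is read together with the fundamental. This holds for every Q-factor, given an ideal output stage that constant-amplitude oscillators do not need. The error decays exponentially, at a rate independent of the number of oscillators. Under weak phase noise the readout asymptotically attains the Cramér–Rao bound, so no other coupling or detector is more accurate. We also determine the accuracy of the usual amplitude readout. A detector error $\nu$ causes an error of order $\nu^{1/2}$, which falls to $\nu^{2/3}$ at one explicitly given Q-factor. Logarithmically many readings of the unmodified array reduce it to $O(\nu\log^3(1/\nu))$.

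## 1. Introduction

Convolutions account for much of the arithmetic in image recognition. This has sustained interest in analog hardware that obtains a whole sum of products from one physical process. Such hardware can replace a digital unit only if its error is known and can be made small.

One candidate is the coupled oscillator array (COA) of Nikonov, Young and Bourianoff [1]. Differences between image and filter pixels shift the frequencies of oscillators joined to a common node, the Averager. The amplitude on this node is the degree of match (DOM). Their simulations showed a noisy, non-monotonic correlation between DOM and the dot product, and a preference for a moderate Q-factor.

Later work has kept this approximate character. Chiarulli et al. [2] treated DOM as a squared distance and combined several readings into a convolution. A 22 nm CMOS array gave a linear fit of DOM to the dot product with $R^2>0.89$ [3]. Koo et al. [4] obtained a distance metric from four injection-locked spin-torque oscillators. Lee et al. [5] recently used the synchronized frequency for accumulation, but in their scheme each product is formed beforehand by a nonlinear converter. To our knowledge, none of these works provides an exact multiplication or a proved error bound.

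In this work we keep the oscillator equations, the star coupling and the linear keying of [1], and change the readout. The starting point is Adler's relation between detuning and the sine of the locked phase [6]. The square of a sine is a second harmonic, so the sum of squared detunings can be recovered from a few summed signals. Harmonic order parameters are due to Daido [7], and the locked states of this model were studied by Matthews, Mirollo and Strogatz [8]. Our contribution is the exact readout, its optimality under noise, and sharp limits for DOM.

Section 2 reduces filtering to two variances. Section 3 gives the model and the readout, and Section 4 proves convergence to the exact convolution. Section 5 finds the accuracy of DOM and the optimal Q-factor. Section 6 treats phase noise, and Section 7 concludes. All results are analytical.

## 2. Image Filtering as a Difference of Variances

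Let $F,G\in[-1,1]^n$ be an image fragment and a filter, with the filter indices reversed as in a convolution. We write $\langle x\rangle=n^{-1}\sum_jx_j$, $\operatorname{Var}x=\langle|x-\langle x\rangle|^2\rangle$ and $\operatorname{osc}x=\max_jx_j-\min_jx_j$. The quantity to be computed is

$$C=\langle FG\rangle-\langle F\rangle\langle G\rangle\in[-1,1].\tag{1}$$

The odd Gabor filters used in [1] have zero mean, so for them $nC=F\cdot G$. For a general filter, appending $-F$ to $F$ and $-G$ to $G$ removes both means and leaves $\langle FG\rangle$ unchanged.

The classical quarter-square identity gives

$$4C=\operatorname{Var}(F+G)-\operatorname{Var}(F-G).\tag{2}$$

We therefore use two arrays, keyed as $\omega_j^\pm=\omega_0+\Delta\omega(F_j\pm G_j)$. The second is the array of [1]. It suffices by itself when $\operatorname{Var}F$ and $\operatorname{Var}G$ are known.

## 3. Model of the Oscillator Array and Its Readout

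Each array obeys the equations of [1],

$$\dot z_j=(\rho+i\omega_j)z_j-\rho|z_j|^2z_j+KZ,\qquad Z=\langle z\rangle,\tag{3}$$

where $K=\varepsilon n>0$ is the total coupling. We define $Q=\omega_0/\rho$. (Reference [1] prints the inverse ratio but quotes values much larger than one.) The Q-factor enters through

$$\kappa=K/(K+\rho).$$

From now on amplitudes are measured in units of the in-phase amplitude $\sqrt{1+K/\rho}$, and $\mathrm{DOM}=|Z|$. Put $z_j=e^{\zeta_j}$, $\zeta_j=\ell_j+i\theta_j$ and $s_j=|z_j|^2$. Then (3) becomes

$$\dot\zeta_j=\frac K\kappa(1-s_j)+i\omega_j+K\Big(\frac Z{z_j}-1\Big).\tag{4}$$

Its imaginary part is

$$\dot\theta_j=\omega_j+Kf_j,\qquad f_j=\operatorname{Im}(Z/z_j).\tag{5}$$

We include the value $\kappa=0$, meaning (5) with $\ell\equiv0$. This is the Kuramoto model of constant-amplitude oscillators. A state is *locked* if all amplitudes are constant and nonzero and all $\dot\theta_j$ equal one constant.

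For the readout, each oscillator supplies the signal $w_j=z_j/|z_j|^2$, which has the same phase and the reciprocal amplitude. We sum the fundamental, the second harmonic and the power:

$$W_1=\langle w\rangle,\qquad W_2=\langle w^2\rangle,\qquad W_0=\langle|w|^2\rangle.$$

These signals are not fed back. A single detector forms

$$H=\tfrac12\big[|Z|^2W_0-\operatorname{Re}(Z^2\overline{W_2})\big]-\big[\operatorname{Im}(Z\overline{W_1})\big]^2.\tag{6}$$

Since $f_j=\operatorname{Im}(Z\overline{w_j})$ and $2(\operatorname{Im}u)^2=|u|^2-\operatorname{Re}u^2$, at every instant

$$H=\operatorname{Var}f.\tag{7}$$

For constant amplitudes $w_j=z_j$, no output stage is needed, and

$$H=\tfrac12\big[|Z|^2-\operatorname{Re}(Z^2\overline{Z_2})\big],\qquad Z_2=\langle z^2\rangle.\tag{8}$$

If each oscillator's waveform is $\cos\theta_j+h\cos2\theta_j$, the Averager carries $\operatorname{Re}(Z+hZ_2)$. In a locked state the cycle average of its cube is $\frac34h\operatorname{Re}(Z^2\overline{Z_2})$. Thus (8) requires only the power of the fundamental and one cubic detector, whatever the number of pixels.

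The output of the pair of arrays is

$$\hat C=\frac{K^2}{4\Delta\omega^2}\,(H^+-H^-).\tag{9}$$

## 4. Dynamics of the Oscillator Array

Let $S(\gamma)$ be the set of states with $\operatorname{osc}\theta\le\gamma$ and $0.92\le s_j\le1.02$ for all $j$. It is convex in $\zeta$. Differences of states are measured by

$$\|\eta\|^2=\langle(\operatorname{Re}\eta)^2\rangle+\operatorname{Var}(\operatorname{Im}\eta),$$

which ignores a common phase shift. The following lemma adapts the standard arc-invariance and contraction arguments [9,10].

**Lemma 1.** *Let $\operatorname{osc}\omega\le K/4$. Then $S(0.3)$ is forward invariant and contains exactly one locked state $\zeta^*$, up to a common phase. Every solution starting in $S(0.3)$ satisfies*

$$\|\zeta(t)-\zeta^*(t)\|\le0.305\,e^{-2Kt/5}.\tag{10}$$

*Moreover, for all $\zeta,\zeta'\in S(0.4)$,*

$$\sqrt{\operatorname{Var}\big(f(\zeta)-f(\zeta')\big)}\le1.5\,\|\zeta-\zeta'\|.\tag{11}$$

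*Proof.* In $S(0.4)$ we have $0.949\le|z_k/z_j|\le1.053$ and $\cos(\theta_k-\theta_j)\ge0.921$. These bounds give $|z_k/z_j-1|\le0.412$.

If $s_j=1.02$, both real terms in (4) are nonpositive and the first is negative, so $\dot\ell_j<0$. If $s_j=0.92$, then $\dot\ell_j\ge K(0.08-0.079)>0$. The amplitude bounds therefore persist as long as $\operatorname{osc}\theta\le0.4$.

Suppose $\operatorname{osc}\theta=0.3$, with $\theta_i$ largest and $\theta_j$ smallest. For each $k$ we have $\sin(\theta_i-\theta_k)+\sin(\theta_k-\theta_j)\ge\sin0.3$, with both terms nonnegative. Hence

$$\dot\theta_i-\dot\theta_j\le K/4-0.949K\sin0.3<-0.03K.\tag{12}$$

This proves invariance.

For two states in $S(0.4)$ with difference $\eta$, the right-hand sides of (4) differ by

$$(J\eta)_j=-\frac{2K}\kappa\tilde s_j\operatorname{Re}\eta_j+\frac Kn\sum_k\chi_{jk}(\eta_k-\eta_j).\tag{13}$$

Here $\tilde s_j$ and $\chi_{jk}$ are the averages of $s_j$ and $z_k/z_j$ along the segment joining the states. Thus $\tilde s_j\ge0.92$, $|\chi_{jk}|\le1.053$ and $|\chi_{jk}-1|\le0.412$.

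Let $\dot\eta=J\eta$. Multiply by the conjugate of $\eta_j-i\langle\operatorname{Im}\eta\rangle$, average over $j$, and split $\chi=1+(\chi-1)$. The mean of $|\eta_k-\eta_j|^2$ over all pairs is $2\operatorname{Var}\eta\le2\|\eta\|^2$, so Cauchy–Schwarz gives

$$\frac12\frac d{dt}\|\eta\|^2\le-K\langle(\operatorname{Re}\eta)^2\rangle-K\operatorname{Var}\eta+0.412\sqrt2\,K\|\eta\|^2\le-\frac{2K}5\|\eta\|^2.\tag{14}$$

For $\kappa=0$ the same calculation applies with $\operatorname{Re}\eta=0$ and only the imaginary part of (13).

Modulo a common phase, $S(0.3)$ is compact, and the time-$t$ maps are commuting strict contractions of it. They have a unique common fixed point, which is $\zeta^*$. The diameter of $S(0.3)$ is at most $(0.3^2+0.052^2)^{1/2}<0.305$, which gives (10).

Finally, $f_j(\zeta)-f_j(\zeta')=\operatorname{Im}n^{-1}\sum_k\chi_{jk}(\eta_k-\eta_j)$. Its root mean square is at most $1.053\sqrt2\,\|\eta\|$, which gives (11). ∎

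**Theorem 1 (exact convolution).** *For every $n$, every Q-factor and all $F,G\in[-1,1]^n$, we have $\hat C=C$ whenever both arrays are locked. If $\Delta\omega\le K/16$ and both arrays start in $S(0.3)$, then*

$$|\hat C(t)-C|\le\frac16\Big(\frac K{\Delta\omega}\Big)^2e^{-2Kt/5}.\tag{15}$$

*Proof.* In a locked state, (5) shows that $Kf_j+\omega_j$ does not depend on $j$. By (7), the locked value of the readout is $H^*=\operatorname{Var}\omega/K^2$. Equations (2) and (9) then give $\hat C=C$.

If $\Delta\omega\le K/16$, then $\operatorname{osc}\omega^\pm\le K/4$ and $\sqrt{H^*}\le1/8$. By (10), (11) and the triangle inequality,

$$|\sqrt H-\sqrt{H^*}|\le0.458\,e^{-2Kt/5}.$$

Hence $|H-H^*|\le0.458(0.458+0.25)e^{-2Kt/5}<\frac13e^{-2Kt/5}$. Adding the errors of the two arrays gives (15). ∎

For example, take the coupling $K=0.098\,\omega_0$ of [1] and $\Delta\omega=K/16$. The error is then below $2^{-8}$ after 38 periods, for all inputs.

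The set $S(0.3)$ does not depend on the inputs, so one in-phase reset serves an entire image. The locked identity uses only (5). It therefore survives unequal values of $\rho$, any other amplitude law that leaves (5) intact, and unequal attenuation on the links into the Averager. In the last case $Z$ is the signal actually broadcast.

Ordinary limiters, with outputs $u_j=z_j/|z_j|$, can replace the reciprocal stage at a small cost. Let $H_{\rm lim}$ be (8) with $\langle u^2\rangle$ in place of $Z_2$. In the state $\zeta^*$,

$$(1-0.045\kappa)\operatorname{Var}\omega\le K^2H_{\rm lim}\le\operatorname{Var}\omega.\tag{16}$$

To see this, note that $H_{\rm lim}=\langle sf^2\rangle$ and $\langle sf\rangle=\operatorname{Im}(Z\overline Z)=0$. It follows that $K^2H_{\rm lim}=\min_\Omega\langle s(\omega-\Omega)^2\rangle$. The real part of (4), at the largest and smallest amplitudes, gives $1-\kappa(1-\cos0.3)\le s_j\le1$. This proves (16).

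## 5. Dependence of the Degree of Match on the Q-factor

We now determine what the amplitude readout of [1] can achieve. In this section $K=1$, $d_j=\omega_j-\omega_0$ and $m_k=\langle(d-\langle d\rangle)^k\rangle$. Let $R(d)$ be the DOM of the locked state $\zeta^*$.

**Lemma 2.** *There is an absolute constant $d_0>0$ such that $R$ extends holomorphically to complex $d$ with $\max|d_j|\le d_0$, where $|R|\le2$. For real $d$ with $\lambda=\max|d_j|\le d_0/2$,*

$$R=1+b_2m_2+b_4m_4+b_{22}m_2^2+b_6m_6+b_{33}m_3^2+b_{42}m_4m_2+b_{222}m_2^3+O(\lambda^8),\tag{17}$$

*uniformly in $n$ and $\kappa$. The coefficients depend only on $\kappa$ and are continuous on $[0,1]$. In particular,*

$$b_2=-\frac{1+\kappa}2,\qquad b_4=\frac{\kappa(1+\kappa)^2-1}{2(2+\kappa)^2}.\tag{18}$$

*At the unique zero $\kappa_*\approx0.4656$ of $b_4$, we have $b_6>0$.*

*Proof.* With $\langle\theta\rangle=0$ and locked frequency $\omega_0+\Omega$, the locking equations are

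$$1-e^{2\ell_j}+\kappa\Big[\frac1n\sum_ke^{\ell_k-\ell_j}\cos(\theta_k-\theta_j)-1\Big]=0,$$

$$\frac1n\sum_ke^{\ell_k-\ell_j}\sin(\theta_k-\theta_j)-\Omega=-d_j.$$

Their linear part at zero is $(-(2+\kappa)\ell_j+\kappa\langle\ell\rangle,\ -\theta_j-\Omega)$. Its inverse has norm at most 2 in the maximum norm. On the complex unit ball of that norm, the second derivatives are bounded by an absolute constant. The contraction principle therefore gives a holomorphic solution of size $O(\max|d_j|)$ on a ball of absolute radius $d_0\le1/8$. For small real $d$ it lies in $S(0.3)$ and so equals $\zeta^*$.

The quantity $R^2=n^{-2}\sum_{j,k}e^{\ell_j+\ell_k}\cos(\theta_j-\theta_k)$ is holomorphic and close to 1. Its square root is the required extension. Reversing $\theta$ and $\Omega$ shows that $R$ is even in $d$. Cauchy's estimate then bounds the remainder after degree six by $O(\lambda^8)$.

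To find the coefficients, take $\langle d\rangle=0$ and rotate the state so that $Z=R$. Put $e_j=d_j-\Omega$. By (4), $R/z_j=a_j-ie_j$ with $a_j$ real, and

$$s_j=1+\kappa(a_j-1),\qquad s_j(a_j^2+e_j^2)=R^2,\qquad z_j=s_j(a_j+ie_j)/R.\tag{19}$$

Near $(e,R)=(0,1)$ these equations determine $s$ and $\operatorname{Re}z=\sum_kX_k(R)e^{2k}$ as analytic functions, even in $e$. Implicit differentiation gives $X_0'(1)=\kappa/(2+\kappa)$.

The condition $\langle\operatorname{Im}z\rangle=0$ reads $\langle se\rangle=0$. Hence $\Omega$ equals a constant times $m_3$, up to $O(\lambda^5)$. The condition $\langle\operatorname{Re}z\rangle=R$ becomes

$$R=X_0(R)+X_1(R)(m_2+\Omega^2)+X_2(R)(m_4-4\Omega m_3)+X_3(R)m_6+O(\lambda^8).$$

Solving for $R$ gives the form (17), with $b_{2k}=(2+\kappa)g_k/2$ and $g_k=X_k(1)$ for $k=1,2,3$.

Now set $R=1$ and $a=1+\tau$ in (19):

$$\operatorname{Re}z=1+(1+\kappa)\tau+\kappa\tau^2,\qquad e^2=-(2+\kappa)\tau-(1-\kappa^2)\tau^2-\kappa^3\tau^3+O(\tau^4).$$

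Matching $\tau$ and $\tau^2$ gives

$$g_1=-\frac{1+\kappa}{2+\kappa},\qquad g_2=\frac{\kappa(1+\kappa)^2-1}{(2+\kappa)^3}.$$

When $g_2=0$, matching $\tau^3$ gives $g_3=-\kappa^3g_1/(2+\kappa)^3>0$. ∎

DOM thus mixes the variance with higher moments of the patterns. Suppose each array is read once, with error at most $\nu$, and an arbitrary function of the two readings estimates $C$. Let $E$ be the worst error over all patterns and detector errors.

**Theorem 2 (limit of DOM and optimal Q).** *Fix $n\ge6$, let $\nu\to0$, and allow any $0<\Delta\omega\le10K$. For fixed $\kappa\ne\kappa_*$, the smallest achievable $E$ is of order $\nu^{1/2}$. For $\kappa=\kappa_*$, that is, for*

$$\rho\approx1.148\,K,\tag{20}$$

*it is of order $\nu^{2/3}$. No choice of $\kappa$, even one depending on $\nu$, improves on the order $\nu^{2/3}$.*

*Proof.* Write $\lambda=\Delta\omega$.

For the upper bounds, invert $R\approx1+b_2m_2$. This gives $m_2$ with error $O(\lambda^4+\nu)$. At $\kappa_*$, inverting $R\approx1+b_2m_2+b_{22}m_2^2$ gives error $O(\lambda^6+\nu)$. Divide by $\lambda^2$, apply (2), and take $\lambda=\nu^{1/4}$ or $\lambda=\nu^{1/6}$, respectively.

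For the lower bounds, take $F=-G=x/2$. The first array then sees no input, the second sees $d=\lambda x$, and $C=-\operatorname{Var}x/4$. If two patterns can produce the same reading, $E$ is at least half the difference between their values of $C$. Below, $c$ denotes positive constants that may depend on $n$. Let $\Sigma$ be the unit sphere in the hyperplane $\langle x\rangle=0$.

First compare $0$ with $tx$, where $x\in\Sigma$ and $t^2=\min(1,c\nu/\lambda^2)$. By (17) their DOM values differ by at most $2\nu$. Therefore

$$E\ge c\min(1,\nu/\lambda^2).\tag{21}$$

Next let $\lambda\le\lambda_0$, a small constant. On $\Sigma$, with moments now taken of $x$,

$$R(\lambda x)=\text{const}+(b_4\lambda^4+b_{42}\lambda^6/n)\,m_4+b_{33}\lambda^6m_3^2+b_6\lambda^6m_6+O(\lambda^8).$$

The functions $1,m_4,m_3^2,m_6$ are linearly independent on $\Sigma$. Indeed, for $n\ge6$ the first six power sums have independent differentials wherever the coordinates are distinct, by the Vandermonde determinant.

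By equivalence of norms in finite dimension, there are $x,x'\in\Sigma$ with

$$R(\lambda x')-R(\lambda x)\ge c\lambda^{p+2}.$$

For fixed $\kappa\ne\kappa_*$ this holds with $p=2$, with $c$ and $\lambda_0$ depending on $\kappa$. With $p=4$ it holds uniformly in $\kappa$, because $b_4$ and $b_6$ have no common zero on $[0,1]$.

The function $t\mapsto R(t\lambda x)$ on $[0,1]$ starts at $1>R(\lambda x')$, ends at $R(\lambda x)$, and has derivative $O(\lambda^2)$. It therefore equals $R(\lambda x')$ at some $t\le1-c\lambda^p$. The patterns $tx$ and $x'$ give identical readings, and their variances differ by $(1-t^2)/n$. Hence $E\ge c\lambda^p$.

For $\lambda_0<\lambda\le10$, scale the pair constructed for $\lambda_0$ by $\lambda_0/\lambda$ to obtain $E\ge c$. Combining these bounds with (21) gives $E\ge c\,\nu^{p/(p+2)}$. ∎

The lower bounds use only locked patterns, but the permitted range of $\Delta\omega$ includes the operating point $\Delta\omega\approx2K$ of [1]. With the parameters used there, (20) gives $Q\approx8.9$. The value near 20 found in [1] refers to a different criterion, discrimination under partial locking.

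The harmonic readout has no such barrier. Expression (6) is a polynomial in bounded signals, so at $\Delta\omega=K/16$ errors $\nu$ in those signals cause an error $O(\nu)$. The unmodified array can come close to this if it is read repeatedly.

**Theorem 3 (repeated readings).** *For every $n$, every Q-factor and every $M\ge3$, a fixed linear combination of $M$ locked DOM readings per array gives $C$ with error $O(M^3(\nu+4^{-M}))$. The constant is absolute. For $M\approx\log_4(1/\nu)$ the error is $O(\nu\log^3(1/\nu))$.*

*Proof.* Let $x=F\pm G$, $\lambda=d_0/8$ and $\varphi(t)=R(t\lambda x)$. By Lemma 2, $|\varphi|\le2$ for complex $|t|\le4$, and $\varphi''(0)=-(1+\kappa)\lambda^2\operatorname{Var}x$. On $[-1,1]$, its Taylor polynomial of degree below $M$ has error at most $3\cdot4^{-M}$.

Read $\varphi$ at the $M$ Chebyshev nodes and interpolate. The difference between the interpolant and the Taylor polynomial is at most $\nu'=\nu+3\cdot4^{-M}$ at the nodes. By discrete orthogonality, its Chebyshev coefficients are at most $2\nu'$. The Chebyshev polynomials satisfy $|T_k''(0)|\le k^2$, so the interpolant gives $\varphi''(0)$ within $M^3\nu'$. Now apply (2). ∎

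## 6. Dependence of Accuracy on Phase Noise

We return to the harmonic readout and replace (5) by

$$d\theta_j=(\omega_j+Kf_j)\,dt+\sqrt{2D}\,dB_j,\tag{22}$$

with independent Brownian motions for all $2n$ oscillators. Let $D\le K/2$ and $\Delta\omega=K/16$, and start both arrays in $S(0.3)$. After a settling time $T_0=2K^{-1}\ln(K/D)$, average $\hat C$ over a time $T$ and clip the result to $[-1,1]$. Call the result $\hat C_T$, and set it to zero if some $z_j$ vanishes. Define

$$\sigma^2=\frac{D(\operatorname{Var}F+\operatorname{Var}G)}{n\,\Delta\omega^2\,T}.\tag{23}$$

We compare this scheme with all others that use the same keyed frequencies and the same phase diffusion. A competitor may replace $Kf_j$ by any causal feedback with a pathwise solution, and may observe every phase. The patterns may enter only through the $\omega_j^\pm$.

**Theorem 4 (optimal accuracy).** *(a) With absolute constants, for every $n$ and every Q-factor,*

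$$\sqrt{\mathbb E(\hat C_T-C)^2}\le\sigma+O\Big(\frac{\sqrt{D/K}}{KT}+\frac DK+\sqrt{n(1+KT_0+KT)}\;e^{-cK/D}\Big).\tag{24}$$

*(b) Suppose the Euclidean ball of radius $b$ about $(F,G)$ lies in $[-1,1]^{2n}$. For any competitor running for time $T'$, the worst mean-square error on this ball is at least*

$$\frac{\operatorname{Var}F+\operatorname{Var}G}{n\,(\Delta\omega^2T'/D+\pi^2/b^2)}.\tag{25}$$

*Proof of (a).* Let $d\xi_j=-K\xi_j\,dt+\sqrt{2D}\,dB_j$ with $\xi_j(0)=0$. Let $\mathcal G$ be the event that $|\xi_j|\le1/250$ for all oscillators up to time $T_0+T$. Apply the exponential martingale inequality to $e^{Kt}\xi_j$ at successive multiples of $1/K$. This gives

$$\Pr(\mathcal G^c)\le4n(1+KT_0+KT)\,e^{-cK/D}.$$

Because of clipping, $\mathcal G^c$ contributes only the last term of (24).

On $\mathcal G$, the process $y=\theta-\xi$ satisfies $\dot y_j=\omega_j+Kf_j+K\xi_j$. Evaluating $f_j$ at $y$ instead of $\theta$ changes it by at most $2.106/250$. The estimate (12), applied to $y$, therefore changes by less than $0.025K$ and remains negative. Hence $\operatorname{osc}y\le0.3$, and the state stays in $S(0.4)$.

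The difference $\eta=\zeta-\zeta^*-i\xi$ obeys $\dot\eta=J\eta+(J+K)(i\xi)$. The first term of (13) vanishes on $i\xi$, so the forcing has norm at most $2.5K\langle\xi^2\rangle^{1/2}$. By (14), on $\mathcal G$ we have $\|\zeta-\zeta^*\|\le\Lambda(t)$, where

$$\Lambda(t)=0.305\,e^{-2Kt/5}+\langle\xi(t)^2\rangle^{1/2}+2.5K\int_0^te^{-2K(t-t')/5}\langle\xi(t')^2\rangle^{1/2}dt'.$$

Since $\mathbb E\langle\xi^2\rangle^2\le3(D/K)^2$, the $L^4$ norm of $\Lambda(t)$ is $O(\sqrt{D/K})$ for $t\ge T_0$.

For one array put $\delta=\omega-\langle\omega\rangle$, $V=\langle\delta^2\rangle$ and $v=\omega+Kf$. By (7),

$$K^2H=V-2\langle\delta v\rangle+\operatorname{Var}v.$$

Integrate this using (22), and let square brackets denote increments over the averaging window:

$$\frac1T\int K^2H\,dt-V=\frac{2\sqrt{2D}}T\langle\delta[B]\rangle-\frac2T\langle\delta[\theta]\rangle+\frac1T\int\operatorname{Var}v\,dt.\tag{26}$$

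The first term is a centered Gaussian variable of variance $8DV/(nT)$. The locked phases all advance equally and $\langle\delta\rangle=0$. The second term is therefore bounded on $\mathcal G$ by $2\sqrt V(\Lambda(T_0)+\Lambda(T_0+T))/T$. By (11), $\operatorname{Var}v\le2.25K^2\Lambda^2$ on $\mathcal G$.

Subtract (26) for the two arrays and divide by $4\Delta\omega^2=K^2/64$. Since $V^++V^-=2\Delta\omega^2(\operatorname{Var}F+\operatorname{Var}G)$, the Gaussian part has variance exactly $\sigma^2$. The other two terms give the first two corrections in (24). Clipping cannot increase the error.

*Proof of (b).* Every signal of a competitor is a function of the paths $\omega_j^\pm t+\sqrt{2D}B_j(t)$ and of randomness independent of the patterns. The endpoints of these paths are sufficient statistics. They are Gaussian, with Fisher information $I=\Delta\omega^2T'/D$ along any unit direction in $(F,G)$.

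We use the van Trees inequality [11]. For a one-parameter family with information $I$ and a prior vanishing at its endpoints with information $I_0$, it bounds the average squared error below by $(\mathbb E\,C')^2/(I+I_0)$.

Take the line through $(F,G)$ in the direction of $\nabla C$; the claim is trivial if $\nabla C=0$. Use the prior $b^{-1}\cos^2(\pi x/2b)$ on $[-b,b]$, for which $I_0=\pi^2/b^2$. Because $C$ is quadratic and the prior is symmetric,

$$(\mathbb E\,C')^2=|\nabla C|^2=(\operatorname{Var}F+\operatorname{Var}G)/n.$$

This gives (25). ∎

Now fix $n$, $K$ and an interior pattern pair with $\operatorname{Var}F+\operatorname{Var}G>0$. Let $D\to0$ with $KT/\ln(K/D)\to\infty$ and $DT\to0$. The right side of (24) is then $(1+o(1))\sigma$. The bound (25), with $T'=T_0+T$ and $b\to0$ slowly enough, is $(1-o(1))\sigma^2$. The harmonic readout is therefore locally asymptotically minimax, including the constant. In this limit nothing is gained by observing all the phases or by redesigning the coupling.

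## 7. Conclusions

We have shown that an FSK oscillator array can compute a convolution exactly. The readout uses a fixed number of summed signals and converges at a rate independent of the array size and the Q-factor. Under weak phase noise it reaches the statistical limit set by the oscillators themselves. The dependence of the worst-case error on the detector error $\nu$ is as follows.

| Readout | Error |
|---|---|
| One DOM reading per array, $\kappa\ne\kappa_*$ | $\Theta(\nu^{1/2})$ |
| One DOM reading per array, $\rho\approx1.148K$ | $\Theta(\nu^{2/3})$ |
| $O(\log(1/\nu))$ DOM readings, any Q | $O(\nu\log^3(1/\nu))$ |
| Harmonic readout, any Q | $O(\nu)$ |

These are results about model (3), with white phase noise added in Section 6. Exactness at finite $\rho$ needs the ideal reciprocal stage, and with limiters it is replaced by (16). Guaranteed convergence requires smaller frequency shifts than those used in [1], and hence smaller detector signals. We have not estimated the energy cost of the detector, which requires a circuit design.
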